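# A short proof of the Bredies–Fanzon theorem on optimal transport regularization of dynamic inverse problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bredies and Fanzon proved that dynamic inverse problems for curves of measures, with time-dependent data spaces, become well posed when regularized by the Benamou–Brenier or Wasserstein–Fisher–Rao energy. We give a short, self-contained proof. One Sobolev estimate for real functions of time constructs the time slices of a measure and shows that they depend continuously on it. One iterated limit replaces the integration theory in varying Hilbert spaces. Three of the six original hypotheses turn out to be unnecessary, including the uniform bound on the forward operators.

## 1. The theorem

### Setting

We use the setting of [BF]. Let $\Omega\subset\mathbb R^d$ be a bounded domain, $Q=\overline\Omega$ and $X=(0,1)\times Q$. The unknown is a triple of finite measures
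$$u=(\rho,m,\mu)\in\mathcal M(X)\times\mathcal M(X;\mathbb R^d)\times\mathcal M(X)=C_0(X;\mathbb R^{d+2})^*.$$
The norm of a measure is its total variation. Let $\mathcal D$ be the space of solutions of $\partial_t\rho+\operatorname{div}m=\mu$, in the sense that
$$\int\partial_t\varphi\,d\rho+\int\nabla\varphi\cdot dm+\int\varphi\,d\mu=0\qquad\text{for all }\varphi\in C_c^\infty(X).\tag{1}$$
Test functions need not vanish on $\partial\Omega$. Fix $\delta\in(0,\infty]$, with the conventions $1/\infty=0$ and $\infty\cdot0=0$. The transport energy is
$$B(u)=\sup\Big\{\int p\,d\rho+\int q\cdot dm+\int r\,d\mu\ :\ (p,q,r)\in C_0(X;\mathbb R^{d+2}),\ \ p+\tfrac12\big(|q|^2+r^2/\delta^2\big)\le0\Big\}.$$
Put $\mathcal U=\{u\in\mathcal D:B(u)<\infty\}$.

A curve $(\rho_t)_{t\in[0,1]}$ in $\mathcal M(Q)$ is *narrowly continuous* if $t\mapsto\int b\,d\rho_t$ is continuous for each $b\in C(Q)$. We write $\rho=dt\otimes\rho_t$ if $\int\varphi\,d\rho=\int_0^1\int_Q\varphi\,d\rho_t\,dt$ for all $\varphi\in C_0(X)$.

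The data lie in real Hilbert spaces $H_t$. We are given a Banach space $D$ and, for a.e. $t$, bounded linear maps $i_t:D\to H_t$ and $K_t^*:\mathcal M(Q)\to H_t$. A section $t\mapsto h_t\in H_t$ is *strongly measurable* if there are measurable, finitely valued maps $\phi_n:[0,1]\to D$ with $i_t\phi_n(t)\to h_t$ for a.e. $t$. Measurability in $t$ always means Lebesgue measurability. Let $L^2_H$ be the set of strongly measurable sections with $\|h\|_2^2=\int_0^1\|h_t\|^2dt<\infty$.

We keep the labels of [BF] and assume only the following.

- **(H3)** The function $t\mapsto\langle i_t\phi,i_t\psi\rangle$ is measurable for all $\phi,\psi\in D$.
- **(K1)** For a.e. $t$, the map $K_t^*$ is the adjoint of a bounded linear map $K_t:H_t\to C(Q)$.
- **(K3)** The section $t\mapsto K_t^*\sigma$ is strongly measurable for each $\sigma\in\mathcal M(Q)$.

For $f\in L^2_H$ and $\alpha,\beta>0$, the Tikhonov functional $J=J_{\alpha,\beta,f}$ equals $+\infty$ outside $\mathcal U$. On $\mathcal U$ it is
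$$J(u)=\tfrac12N_f(u)^2+\alpha B(u)+\beta\|\rho\|,\qquad N_f(u)=\Big(\int_0^1\|K_t^*\rho_t-f_t\|^2dt\Big)^{1/2}\in[0,\infty].$$

**Theorem A.** *Assume* (H3), (K1) *and* (K3).

1. *The functional $J$ is well defined: each $u\in\mathcal U$ has $\rho=dt\otimes\rho_t$ for a unique narrowly continuous curve of positive measures, and the integrand in $N_f(u)$ is measurable.*
2. *The functional $J$ has a minimizer in $\mathcal U$.*
3. *If $K_t^*$ is injective for a.e. $t$, the minimizer $(\rho,m,\mu)$ is unique.*

### Previous work

Theorem A is the main theorem of [BF] (Theorems 1.3 and 4.4 there). It is proved there under three further hypotheses:

- (H1): the norms $\|i_t\|$ are uniformly bounded;
- (H2): $i_t(D)$ is dense in $H_t$;
- (K2): the norms $\|K_t\|$ are uniformly bounded.

I know of no other proof in that generality. The later papers [BCFR] and [BCF] take the theorem, or its compactness lemmas, from [BF]. Duval and Tovey [DT] prove existence in a path-space formulation, for finitely many observation times and finite-dimensional data. Carioni and Lohmann [CL] treat a different regularizer and a single data space, and they assume continuity of the global forward operator.

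### What is new

The proof below still uses the direct method, but it removes the machinery that occupies most of the original argument.

| Task | In [BF] | Here |
|---|---|---|
| Construct continuous slices $\rho_t$ | Disintegration theorem, then selection of a representative in $C^1(Q)^*$ (Propositions 2.2, 2.4) | The scalar estimate (6) |
| Pass to the limit in the slices | Hölder bound in $C^1(Q)^*$, a refined Arzelà–Ascoli theorem, and identification of the limit (Lemmas A.2, 4.5, Proposition A.4) | The same estimate |
| Define the data term | Egoroff and Pettis theorems for varying spaces, the classical Pettis theorem, and Banach–Saks (Proposition B.1, Theorem 3.5, Lemma 4.2) | The identity (7) |
| Prove its lower semicontinuity | Weak convergence in a newly constructed Hilbert space (Theorem 3.13, Lemma 4.6) | Fatou's lemma |

As a result, (H1), (H2) and (K2) are not needed. We also supply the step that gives uniqueness of $m$ and $\mu$; the strict convexity argument written in [BF] concerns $\rho$ only. Section 4 obtains the stability and vanishing-noise theorems of [BF] under the same weaker hypotheses.

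No result of [BF] is used. Beyond elementary measure theory and Hilbert space theory, we need only the Riesz representation of measures, the sequential Banach–Alaoglu theorem, the Stone–Weierstrass theorem, and the continuous embedding $W^{1,2}(0,1)\subset C[0,1]$.

Several ingredients are classical. Lemma 1 is standard (compare [S, Proposition 5.18]), and we prove it for completeness. Testing (1) with products $a(t)b(x)$ is the idea of [AGS, Lemma 8.1.2], also used in [BF]. Deducing convergence of slices from the equation itself is in the spirit of [DNS] and [E, Proposition 3.3]. Discretizing one variable to prove measurability is Lebesgue's device for separately continuous functions.

## 2. Three lemmas

**Lemma 1 (energy).** *We have $B(u)<\infty$ if and only if $\rho\ge0$, $m=v\rho$ and $\mu=g\rho$ with $v,g\in L^2(\rho)$, where $g=0$ if $\delta=\infty$. In that case*
$$B(u)=\tfrac12\int\big(|v|^2+\delta^2g^2\big)\,d\rho.\tag{2}$$

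*Proof.* If $\rho$ is not positive, triples $(p,0,0)$ with $p\le0$ give $B(u)=\infty$. If $\delta=\infty$ and $\mu\ne0$, so do triples $(0,0,r)$.

In the remaining cases put $w=(m,\delta\mu)$. Choosing the largest admissible $p$ gives
$$B(u)=\sup_{\xi\in C_0(X;\mathbb R^{d+1})}\Big(\int\xi\cdot dw-\tfrac12\|\xi\|_{L^2(\rho)}^2\Big).$$
If this is finite, scaling $\xi$ gives $|\int\xi\cdot dw|\le\sqrt{2B(u)}\,\|\xi\|_{L^2(\rho)}$. Hence $w=z\rho$ with $z\in L^2(\rho)$. Conversely, for such $w$ the bracket equals $\frac12\|z\|_{L^2(\rho)}^2-\frac12\|z-\xi\|_{L^2(\rho)}^2$. Its supremum is $\frac12\|z\|_{L^2(\rho)}^2$, because $C_0$ is dense in $L^2(\rho)$. ∎

For $0\le E<\infty$ put
$$S_E=\{u\in\mathcal D:B(u)+\|\rho\|\le E\},\qquad A=2E\max\{1,\delta^{-2}\}.$$
The union of the sets $S_E$ is $\mathcal U$. By (2), every $u\in S_E$ satisfies
$$\int(1+|v|^2+g^2)\,d\rho\le A,\qquad\text{and hence}\qquad\|\rho\|,\ \|m\|,\ \|\mu\|\le A.\tag{3}$$
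The space $\mathcal D$ is weak\* closed. Both $B$ and $\|\rho\|$ are suprema of weak\* continuous linear functionals, so they are convex and weak\* lower semicontinuous. By Banach–Alaoglu, *$S_E$ is weak\* sequentially compact.*

**Lemma 2 (slices).** *Each $u\in S_E$ has $\rho=dt\otimes\rho_t$ for a unique narrowly continuous curve of positive measures. If $u^n\overset*\rightharpoonup u$ in $S_E$, then $\rho^n_t\overset*\rightharpoonup\rho_t$ for every $t\in[0,1]$.*

*Proof.* **Mass bound.** Fix $\zeta\in C_c^\infty(0,1)$ with $0\le\zeta\le2$ and integral $1$. Let $0\le\eta\in C_c^\infty(0,1)$ also have integral $1$. Then $\varphi(t,x)=\int_0^t(\eta-\zeta)$ is a test function with $|\varphi|\le1$. By (1) and (3),
$$\int\eta\,d\rho=\int\zeta\,d\rho-\int\varphi\,d\mu\le3A.$$
By homogeneity,
$$\int\eta(t)\,d\rho\le3A\int_0^1\eta\,dt\qquad\text{whenever }0\le\eta\in C_c^\infty(0,1).\tag{4}$$

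**Sobolev estimate.** For a polynomial $b(x)$, define a distribution $Tb$ on $(0,1)$ by
$$\langle Tb,a\rangle=\int a(t)b(x)\,d\rho,\qquad a\in C_c^\infty(0,1).\tag{5}$$
Testing (1) with $a(t)b(x)$ gives
$$\langle(Tb)',a\rangle=\int a\,(\nabla b\cdot v+bg)\,d\rho.$$
Let $L_b=\max_Q(b^2+|\nabla b|^2)^{1/2}$. By (3), both $b$ and $\nabla b\cdot v+bg$ have norm at most $L_b\sqrt A$ in $L^2(\rho)$. By (4) with $\eta=a^2$, we have $\|a\|_{L^2(\rho)}\le\sqrt{3A}\,\|a\|_{L^2(0,1)}$. Cauchy–Schwarz therefore gives
$$\|Tb\|_{L^2(0,1)},\ \|(Tb)'\|_{L^2(0,1)}\le\sqrt3\,AL_b.\tag{6}$$
In particular $Tb\in W^{1,2}(0,1)\subset C[0,1]$.

**Construction.** By (4) and (5), $\|Tb\|_\infty\le3A\|b\|_{C(Q)}$. Polynomials are dense in $C(Q)$, so $T$ extends to a linear map $C(Q)\to C[0,1]$ of norm at most $3A$. The extension still satisfies (5), so $b\ge0$ implies $Tb\ge0$. For each $t\in[0,1]$ there is therefore a positive measure $\rho_t$, of mass at most $3A$, with
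$$\int_Q b\,d\rho_t=(Tb)(t)\qquad\text{for all }b\in C(Q).$$
This curve is narrowly continuous by construction. The products $a(t)b(x)$ span a dense subspace of $C_0(X)$, so (5) gives $\rho=dt\otimes\rho_t$. The curve is unique because (5) determines the continuous function $Tb$.

**Convergence.** Let $T^n$ correspond to $u^n$, and let $b$ be a polynomial. By (5), $T^nb\to Tb$ as distributions. By (6), this convergence holds weakly in $W^{1,2}(0,1)$, and hence at every point of $[0,1]$. Since $\|T^n\|,\|T\|\le3A$, pointwise convergence extends to all $b\in C(Q)$. ∎

**Lemma 3 (data term).** *Let $f$ be a strongly measurable section.*

*(a) If $(\rho_t)$ is narrowly continuous, then $t\mapsto\|K_t^*\rho_t-f_t\|^2$ is measurable.*

*(b) If $u^n\overset*\rightharpoonup u$ in $S_E$, then $N_f(u)\le\liminf_nN_f(u^n)$.*

*Proof.* By (K1), $\langle K_t^*\sigma,h\rangle=\int K_th\,d\sigma$. Thus $K_t^*$ is weak\*-to-weak continuous for a.e. $t$.

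(a) Strongly measurable sections form a vector space. The inner product of two of them is measurable in $t$. Indeed, for sections $i_t\phi_n(t)$ this follows from (H3), and measurability passes to a.e. limits. So by (K3),
$$G(t,s,s')=\langle K_t^*\rho_s-f_t,\ K_t^*\rho_{s'}-f_t\rangle$$
is measurable in $t$ for fixed $s,s'$. For a.e. $t$, it is separately continuous in $s$ and in $s'$. Therefore
$$\|K_t^*\rho_t-f_t\|^2=\lim_{n\to\infty}\ \lim_{k\to\infty}\ G\Big(t,\frac{\lfloor nt\rfloor}n,\frac{\lfloor kt\rfloor}k\Big)\qquad\text{for a.e. }t.\tag{7}$$
For fixed $n,k$, the last two arguments of $G$ are piecewise constant in $t$. The right side is thus an iterated limit of measurable functions.

(b) By Lemma 2, $K_t^*\rho^n_t\rightharpoonup K_t^*\rho_t$ in $H_t$ for a.e. $t$. Hence $\|K_t^*\rho_t-f_t\|^2\le\liminf_n\|K_t^*\rho^n_t-f_t\|^2$. Integrate and apply Fatou's lemma. ∎

## 3. Proof of Theorem A

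Part 1 is contained in Lemmas 2 and 3(a).

**Existence.** We have $J\ge0$ and $J(0)=\frac12\|f\|_2^2<\infty$. Take a minimizing sequence with $J(u^n)\le J(0)$. It lies in $S_E$ for $E=J(0)/\min\{\alpha,\beta\}$, so a subsequence converges weak\* to some $u\in S_E$. All three terms of $J$ are lower semicontinuous along this subsequence, the first by Lemma 3(b). Thus $u$ is a minimizer.

**Uniqueness.** Let $u^0,u^1$ be minimizers and let $\bar u\in\mathcal U$ be their midpoint. Its slices are $(\rho^0_t+\rho^1_t)/2$. The parallelogram identity in $H_t$ and the convexity of the regularizer give
$$\min J\le J(\bar u)\le\min J-\frac18\int_0^1\|K_t^*(\rho^0_t-\rho^1_t)\|^2dt.$$
Injectivity of $K_t^*$ forces $\rho^0=\rho^1=:\rho$. Now write $u^j=(\rho,v^j\rho,g^j\rho)$. Formula (2) and the parallelogram identity in $L^2(\rho)$ give
$$\min J\le J(\bar u)=\min J-\frac\alpha8\int\big(|v^0-v^1|^2+\delta^2|g^0-g^1|^2\big)\,d\rho.$$
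So $v^0=v^1$ and $g^0=g^1$ in $L^2(\rho)$. (If $\delta=\infty$, both $g^j$ are already zero.) Hence $u^0=u^1$. ∎

## 4. Stability and vanishing noise

The same lemmas give the regularization theorem of [BF]. We state it in the precise form of Theorems 4.7 and 4.10 there, which Theorem 1.4 summarizes. The deduction is the usual comparison argument for Tikhonov functionals, as in [BF].

**Theorem B.** *Assume* (H3), (K1) *and* (K3). *Let $f^n,f\in L^2_H$ satisfy $\|f^n-f\|_2\le\gamma_n\to0$, and let $u^n$ minimize $J_{\alpha_n,\beta_n,f^n}$. Consider the following two cases.*

*(i) The parameters $\alpha_n=\alpha$ and $\beta_n=\beta$ are fixed.*

*(ii) We have $\alpha_n,\beta_n\to0$ and $\gamma_n^2/c_n\to0$, where $c_n=\min\{\alpha_n,\beta_n\}$. Pass to a subsequence on which $\alpha_n/c_n\to\alpha^*$ and $\beta_n/c_n\to\beta^*$ in $[1,\infty]$, and put*
$$R(u)=\alpha^*B(u)+\beta^*\|\rho\|.$$
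*Suppose that some $\bar u\in\mathcal U$ has $N_f(\bar u)=0$ and $R(\bar u)<\infty$.*

*In both cases $(u^n)$ has a weak\* convergent subsequence. The limit $u$ of any such subsequence lies in $\mathcal U$, and along that subsequence $\rho^n_t\overset*\rightharpoonup\rho_t$ for every $t\in[0,1]$. In case (i), $u$ minimizes $J_{\alpha,\beta,f}$. In case (ii), $u$ solves $K_t^*\rho_t=f_t$ for a.e. $t$ and minimizes $R$ among all solutions in $\mathcal U$.*

*Proof.* In each case we show that $(u^n)$ lies in some $S_E$. Compactness of $S_E$ and Lemma 2 then give the convergence assertions.

By Minkowski's inequality, $N_f\le N_{f^n}+\gamma_n$ and $N_{f^n}\le N_f+\gamma_n$. So $N_{f^n}\to N_f$ pointwise on $\mathcal U$. By Lemma 3(b), along a subsequence converging to $u$ in $S_E$ we also have
$$N_f(u)\le\liminf_nN_{f^n}(u^n).\tag{8}$$

(i) Comparison with $0$ gives $J_{\alpha,\beta,f^n}(u^n)\le\frac12\|f^n\|_2^2$, which is bounded. So $(u^n)$ lies in some $S_E$. For any $\bar u\in\mathcal U$, along a subsequence converging to $u$,
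$$J_{\alpha,\beta,f}(u)\le\liminf_nJ_{\alpha,\beta,f^n}(u^n)\le\lim_nJ_{\alpha,\beta,f^n}(\bar u)=J_{\alpha,\beta,f}(\bar u).$$

(ii) Put $R_n(u)=(\alpha_nB(u)+\beta_n\|\rho\|)/c_n$, so that $R_n(u)\ge B(u)+\|\rho\|$. For any $\bar u\in\mathcal U$ with $N_f(\bar u)=0$ and $R(\bar u)<\infty$, minimality gives
$$\frac{N_{f^n}(u^n)^2}{2c_n}+R_n(u^n)\le\frac{\gamma_n^2}{2c_n}+R_n(\bar u)\longrightarrow R(\bar u).$$
The limit is valid even if a weight in $R$ is infinite, since the corresponding term then vanishes at $\bar u$. Hence $(u^n)$ lies in some $S_E$, and $N_{f^n}(u^n)\to0$.

Let $u$ be the limit of a subsequence. By (8), $N_f(u)=0$. For $0<\alpha'<\alpha^*$ and $0<\beta'<\beta^*$, lower semicontinuity along that subsequence gives
$$\alpha'B(u)+\beta'\|\rho\|\le\liminf_nR_n(u^n)\le R(\bar u).$$
Letting $\alpha'\uparrow\alpha^*$ and $\beta'\uparrow\beta^*$ gives $R(u)\le R(\bar u)$. ∎

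## 5. Agreement with the conventions of [BF]

These two remarks are not used in the proofs. They confirm that our functionals coincide with those of [BF].

**Infinite weights.** In [BF], $\infty\cdot B$ is defined as the convex indicator function of $\{(dt\otimes\sigma,0,0):\sigma\ge0\}$. This agrees with our convention on $\mathcal D$. Indeed, by Lemma 1, $B(u)=0$ if and only if $\rho\ge0$, $m=0$ and $\mu=0$. In that case $(Tb)'=0$ for every polynomial $b$, so $\rho_t$ is constant.

**The data term as a norm in $L^2_H$.** If $(\rho_t)$ is narrowly continuous, the section $t\mapsto K_t^*\rho_t$ is itself strongly measurable. To see this, choose finitely valued approximating maps for each section $t\mapsto K_t^*\rho_s$ with $s\in\mathbb Q\cap[0,1]$. Let $\psi_1,\psi_2,\dots\in D$ enumerate the rational linear combinations of all their values.

For a.e. $t$, the closure of $\{i_t\psi_j\}_j$ is a closed linear subspace of $H_t$ containing all these $K_t^*\rho_s$. It is weakly closed, so it also contains $K_t^*\rho_t$. The distances $\|K_t^*\rho_t-i_t\psi_j\|$ are measurable by Lemma 3(a). Let $\phi_n(t)$ be the first of $\psi_1,\dots,\psi_n$ that minimizes this distance. Then $\phi_n$ is measurable and finitely valued, and $i_t\phi_n(t)\to K_t^*\rho_t$ for a.e. $t$.

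If (K2) also holds and $u\in\mathcal U$, the mass bound in Lemma 2 shows that this section is essentially bounded. Then $N_f(u)$ is finite and equals the $L^2_H$ norm of the residual, as in [BF].

## References

[AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, Birkhäuser, 2005.

[BCF] K. Bredies, M. Carioni, S. Fanzon, *A superposition principle for the inhomogeneous continuity equation with Hellinger–Kantorovich-regular coefficients*, arXiv:2007.06964.

[BCFR] K. Bredies, M. Carioni, S. Fanzon, F. Romero, *A generalized conditional gradient method for dynamic inverse problems with optimal transport regularization*, arXiv:2012.11706.

[BF] K. Bredies, S. Fanzon, *An optimal transport approach for solving dynamic inverse problems in spaces of measures*, ESAIM: M2AN 54 (2020), 2351–2382; arXiv:1901.10162.

[CL] M. Carioni, J. Lohmann, *Sparsity for dynamic inverse problems on Wasserstein curves with bounded variation*, arXiv:2505.07314.

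[DNS] J. Dolbeault, B. Nazaret, G. Savaré, *A new class of transport distances between measures*, Calc. Var. Partial Differential Equations 34 (2009), 193–231.

[DT] V. Duval, R. Tovey, *Dynamical programming for off-the-grid dynamic inverse problems*, arXiv:2112.11378.

[E] M. Erbar, *Gradient flows of the entropy for jump processes*, arXiv:1204.2190.

[S] F. Santambrogio, *Optimal Transport for Applied Mathematicians*, Birkhäuser, 2015.
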